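# The bidegrees of isolated rational curves on K3-fibered Calabi–Yau threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** There are 16 types of K3-fibered complete intersection Calabi–Yau threefolds in $\mathbb P^n\times\mathbb P^1$. Ekedahl, Johnsen and Sommervoll found isolated smooth rational curves of every bidegree $(d,0)$ on them. We determine, for each type, all bidegrees $(d,e)$ of such curves. For fixed $d$ the possible values of $e$ form an explicit interval. The number of curves is bounded by a polynomial in $d$ at the two ends of this interval, and is exponential in $d$ at every other point of it.

**Subject classification.** Primary: 14J32. Secondary: 14J28, 14H45.

## 1. Introduction

We work over $\mathbb C$. Let $F\subset\mathbb P^n\times\mathbb P^1$ be a smooth threefold cut out by $n-2$ equations of bidegrees $(a_j,b_j)$. Its canonical bundle is trivial when $\sum a_j=n+1$ and $\sum b_j=2$, and we then call $F$ a CICY of type $X_{n|a_1a_2\dots,\,1|b_1b_2\dots}$. If equations with $a_j=0$ or with $(a_j,b_j)=(1,0)$ are excluded, 16 types remain [7, Lemma 3.2]. For each of them the general fibre of $F\to\mathbb P^1$ is a K3 surface of degree $2g-2$ in $\mathbb P^g$, where $g=3,4$ or $5$.

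We attach two integers $a\le b$ to a type. If two of the $b_j$ equal $1$, then $a$ and $b$ are the corresponding $a_j$. If one $b_j$ equals $2$, then $a=b$ is the corresponding $a_j$. The values of $(a,b)$ are as follows.

- $(1,1)$: $X_{4|41,1|02}$, $X_{5|321,1|002}$, $X_{6|2221,1|0002}$, $X_{5|411,1|011}$, $X_{6|3211,1|0011}$, $X_{7|22211,1|00011}$.
- $(2,2)$: $X_{4|32,1|02}$, $X_{5|222,1|200}$, $X_{5|222,1|110}$.
- $(3,3)$: $X_{4|32,1|20}$.
- $(4,4)$: $X_{3|4,1|2}$.
- $(1,2)$: $X_{5|321,1|011}$, $X_{6|2221,1|1001}$.
- $(1,3)$: $X_{5|321,1|101}$.
- $(1,4)$: $X_{4|41,1|11}$.
- $(2,3)$: $X_{4|32,1|11}$.

The bidegree $(d,e)$ of a curve consists of the degrees on it of $\mathcal O(1,0)$ and $\mathcal O(0,1)$.

**Definition 1.1.** A smooth rational curve $C\subset F$ is *isolated* if $H^0(\mathcal N_{C/F})=0$, that is, if $\mathcal N_{C/F}\cong\mathcal O(-1)^{2}$. We write $N(d,e)$ for the number of isolated smooth rational curves of bidegree $(d,e)$ on a general $F$ of the given type.

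This number is finite, and a very general $F$ realizes it for all $(d,e)$ at once. Put
$$e_{\max}(d)=\begin{cases}ad&\text{if }a=b,\\ ad+1&\text{if }a<b.\end{cases}$$
Our main results are the next two theorems.

**Theorem 1.2.** *For each of the 16 types, $N(d,e)>0$ if and only if*
$$(d,e)=(0,1),\qquad\text{or}\qquad d\ge1\ \text{ and }\ 0\le e\le e_{\max}(d).$$

**Theorem 1.3.** *There are constants $c_1,c_2>1$ such that the following holds for each of the 16 types and all sufficiently large $d$.*

*(i) If $0<e<e_{\max}(d)$, then $c_1^{\,d}\le N(d,e)\le c_2^{\,d}$.*

*(ii) If $e=0$ or $e=e_{\max}(d)$, then $N(d,e)\le d^{\,c_2}$.*

When $a<b$, the threefold contains a blown-up del Pezzo surface $D$, described in Section 3. Theorem 1.2 has the following consequence.

**Corollary 1.4.** *Let $F$ be very general, and let $B\subset F$ be an irreducible curve of any genus. If $a<b$, assume $B\not\subset D$. Then $F$ contains an isolated smooth rational curve with the same bidegree as $B$.*

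**Remark 1.5.** The case $e=0$ of Theorem 1.2 is the main theorem of Ekedahl, Johnsen and Sommervoll [7]. The closest later result is due to Johnsen and Knutsen [10, Theorem 4.3]. It concerns anticanonical divisors in four-dimensional scrolls, which include the three types $X_{3|4,1|2}$, $X_{4|41,1|11}$ and $X_{5|411,1|011}$. In our notation, and up to finitely many bidegrees, it gives the ranges $0<e<3d$, $\ 0<e\le d$ and $0<e<d$ for these types. Xu [18] obtained the bidegrees $(1,0)$, $(0,1)$ and $(1,1)$ when all the equations are ample.

The paper is arranged as follows. In Section 2 we construct K3 surfaces with one smooth rational curve, or with exponentially many singular ones, of prescribed degrees. In Section 3 we put the 16 types in a common determinantal form and prove that the condition in Theorem 1.2 is necessary. In Section 4 we turn the curves of Section 2 into isolated smooth curves on $F$. Section 5 treats the bidegree $(d,ad+1)$ and the upper bounds, and completes the proofs.

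The idea of placing a K3 surface in a singular threefold, so that a curve on it cannot follow the surface as it moves, is due to Clemens [6]. It was developed by Katz [11], by Oguiso [16], and in [7] and [10]. The construction of the surfaces from their Picard lattices follows Mori [14] and Knutsen [12], and lattices of rank three with an elliptic pencil appear in [10]. Deforming unramified trees of rational curves along with a K3 surface is a known technique; see [3], [13] and [9, Chapter 13].

We add two devices. The first is to map the K3 surface to $\mathbb P^1$ by a pencil of hypersurfaces with a fixed part, which lets one construction cover all types and all $0\le e\le ad$. The second is a first-order argument showing that the branches of a singular rational curve separate when the threefold is deformed.

Corollary 1.4 is in line with a prediction from the weak gravity conjecture, that the lattice points in the cone of movable curves carry holomorphic curves [1]. We do not determine the exact growth rate in Theorem 1.3, and we make no claim about the finiteness part of Clemens' conjecture, for which see [8].

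## 2. Rational curves on K3 surfaces

A *root* is a class of square $-2$. Every even lattice of signature $(1,\rho-1)$ with $\rho\le10$ is the Picard lattice of a K3 surface [15, Corollary 2.9]. Any chamber cut out by the roots can be taken to be the ample cone [9, Chapter 8]. A direct sum of lattices below need not be orthogonal.

**Lemma 2.1.** *Let $S$ be a projective K3 surface whose Picard lattice $\Lambda$ has rank at most $9$. Let $\Lambda'=\Lambda\oplus\mathbb Z\xi$ be an even lattice, denote orthogonal projection to $\Lambda_{\mathbb Q}$ by a bar, and assume $(\xi-\bar\xi)^2<-2$. Then there is a K3 surface $S'$ with $\operatorname{Pic}S'=\Lambda'$ on which some ample class of $S$ is ample. On any such $S'$:*

*(i) the ample classes of $S$ are ample, and the classes of smooth rational curves on $S$ are classes of smooth rational curves;*

*(ii) if $\xi^2=-2$ and $\bar\xi$ is nef on $S$, then $\xi$ is the class of a smooth rational curve.*

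*Proof.* Every $B\in\Lambda'\setminus\Lambda$ satisfies
$$\bar B^2\ \ge\ B^2-(\xi-\bar\xi)^2\ >\ B^2+2.\tag{2.1}$$
So a root outside $\Lambda$ has $\bar B^2>0$. By the Hodge index theorem it is orthogonal to no ample class of $S$. Hence the ample cone of $S$ lies in a single chamber of $\Lambda'$. This gives the existence of $S'$ and the first part of (i). It also shows that effective classes on $S'$ project into $\overline{NE}(S)$.

Let $R$ be the class of a smooth rational curve on $S$. It is effective on $S'$, so there is a smooth rational curve $B$ on $S'$ with $B\cdot R<0$, and $R-B$ is effective or zero. Since $R$ is extremal in $\overline{NE}(S)$, the class $\bar B$ is a positive multiple of $R$. By (2.1) we have $B\in\Lambda$, so $B=R$.

In (ii) put $\alpha=\bar\xi$, so that $\alpha^2>0$. Again there is a smooth rational curve $B$ with $B\cdot\xi<0$ and with $\xi-B$ effective or zero. Since $\alpha$ is nef, $B\notin\Lambda$, and (2.1) gives $\bar B^2\ge\alpha^2$. Therefore
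$$\alpha^2=\alpha\cdot\xi\ \ge\ \alpha\cdot\bar B\ \ge\ (\alpha^2\,\bar B^2)^{1/2}\ \ge\ \alpha^2 .$$
Equality forces $\bar B=\alpha$. Then $\xi-B$ has degree zero on an ample class, so $\xi=B$. ∎

In particular, for any nef $\alpha\in\Lambda^\vee$ with $\alpha^2>0$ we can *adjoin* a smooth rational curve whose intersection numbers with $\Lambda$ are those of $\alpha$.

### Admissible surfaces

Fix $g\in\{3,4,5\}$. Let $M=\mathbb ZL\oplus\mathbb Z\Gamma$, where
$$L^2=0,\qquad L\cdot\Gamma=g,\qquad\Gamma^2=-2,$$
and put $H=L+\Gamma$. Then $H^2=2g-2$ and $H\cdot\Gamma=g-2$. The only roots of $M$ are $\pm\Gamma$, and the isotropic classes are the multiples of $L$ and of $L+g\Gamma$.

Let $S_0$ be a K3 surface with Picard lattice $M$ and with $H$ ample. On it $\Gamma$ is a smooth rational curve. A class $\alpha$ with $\alpha\cdot L=l\ge0$ and $\alpha\cdot\Gamma=k\ge0$ is nef, and
$$\alpha^2=2l(l+gk)/g^2.\tag{2.2}$$

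**Definition 2.2.** A pair $(T,\xi)$ is *admissible of degrees $(d,k)$* if $T$ is a K3 surface with $\operatorname{Pic}T=M\oplus\mathbb Z\xi$, the class $H$ is ample, the component of $\xi$ orthogonal to $M$ has square $<-2$, and $H\cdot\xi=d$, $\ \Gamma\cdot\xi=k$.

By Lemma 2.1, $\Gamma$ is then a smooth rational curve on $T$ and $L$ is nef, so $|L|$ is a base point free elliptic pencil. Let $\gamma\in H^0(T,\Gamma)$ be an equation of $\Gamma$.

**Lemma 2.3.** *Let $(T,\xi)$ be admissible. Then $H$ embeds $T$ in $\mathbb P^g$ as a complete intersection, and $\Gamma$ as a rational normal curve in its span. If $g=4$, the quadric containing $T$ is smooth. For $j\ge0$ the map $H^0(L)\otimes H^0(jH)\to H^0(L+jH)$ is onto.*

*Proof.* An isotropic class $E\notin M$ has $(E\cdot H)^2>2H^2=4g-4$, by (2.1) and the Hodge index theorem. Together with the list of isotropic classes in $M$, this shows that every nonzero isotropic class has $|E\cdot H|\ge g$.

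By Saint-Donat [17], a primitive ample class of square at least $4$ is very ample unless some elliptic curve has degree at most $2$. In degrees $4$ and $6$ the image is a complete intersection, and in degree $8$ it is one unless some elliptic curve has degree $3$. None of these exceptions occurs. For $g=4$, a singular quadric would contain a plane, which would cut out an isotropic class of degree $3$. The curve $\Gamma$ is linearly normal because $H^1(L)=0$.

By the base point free pencil trick, the last assertion follows from $H^1((j-1)H+\Gamma)=0$ for $j\ge1$. This is clear for $j=1$. For $j\ge2$ restrict to $\Gamma$, where the degree is at least $-1$. ∎

Let $\nu$ be a normal vector field along $T$ in a smooth ambient variety $P$. Contracting its Kodaira–Spencer class with the $2$-form of $T$ gives a class $\eta(\nu)\in H^{1,1}(T)$. By an *immersed rational curve* we mean a curve $C$ whose normalization $\varphi\colon\mathbb P^1\to T$ is an immersion. The $2$-form identifies $\mathcal N_{\varphi/T}$ with $\Omega_{\mathbb P^1}$, and the coboundary of $\varphi^*\nu$ in
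$$0\to\mathcal N_{\varphi/T}\to\mathcal N_{\varphi/P}\to\varphi^*\mathcal N_{T/P}\to0$$
is $\varphi^*\eta(\nu)$. Thus
$$\varphi^*\nu\ \text{ lifts to }\ H^0(\mathcal N_{\varphi/P})\iff\eta(\nu)\cdot C=0.\tag{2.3}$$

**Lemma 2.4.** *Let $(T,\xi)$ be admissible. Let $a$ be $1$ or the degree of one of the equations of $T$, and let $0\le i<a$. Then there are $h\in H^0(iH)$, $\ s\in H^0(L+(a-1-i)H)$ and $\partial\in H^0(\mathcal N_{T/\mathbb P^g}(-a))$ such that $\eta(\gamma hs\,\partial)\cdot\xi\ne0$.*

*Proof.* By the normal and Euler sequences, $\eta$ maps $H^0(\mathcal N_{T/\mathbb P^g})$ onto $H^\perp$. As $\xi\notin M_{\mathbb C}$, there is a $\nu$ with $\eta(\nu)\cdot\Gamma=0$ and $\eta(\nu)\cdot\xi\neq0$. By (2.3), $\nu|_\Gamma$ lifts to a first-order deformation of $\Gamma$ in $\mathbb P^g$. Since $\Gamma$ is a rational normal curve, this deformation comes from a vector field on $\mathbb P^g$. Subtracting that field does not change $\eta(\nu)$. So we may assume
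$$\nu\in H^0(\mathcal N_{T/\mathbb P^g}(-\Gamma))=\bigoplus_j\gamma\,H^0(L+(d_j-1)H),$$
where the $d_j$ are the degrees of the equations of $T$.

By Lemma 2.3, the summands with $d_j\ge a$ are spanned by products $\gamma hs\,\partial$. A summand with $d_j<a$ occurs only for $(g,a)=(4,3)$, and belongs to the quadric. The partial derivatives of this smooth quadric span the linear forms. Hence that component of $\nu$ can be removed by subtracting vector fields $x\,\partial/\partial x_l$ with $x\in\gamma H^0(L)$, which vanish on $\Gamma$. In all cases $\nu$ becomes a sum of products $\gamma hs\,\partial$, and one of them has the required property. ∎

### Curves of prescribed degrees

**Proposition 2.5.** *For $0\le k<d$ there is an admissible pair $(T,\xi)$ of degrees $(d,k)$ such that $\xi$ is the class of a smooth rational curve.*

*Proof.* Adjoin a curve to $S_0$, using (2.2) with $l=d-k$. ∎

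**Proposition 2.6.** *There is a constant $c_1>1$ with the following property. For all large $d$ and all $0\le k\le d/2$, there is an admissible pair $(T,\xi)$ of degrees $(d,k)$ with at least $c_1^{\,d}$ immersed rational curves of class $\xi$, each of which is smooth where it meets $\Gamma$.*

*Proof. Step 1: a configuration of curves.* We successively adjoin to $S_0$ five curves $R_1,\dots,R_5$ with these properties. They are disjoint from $\Gamma$, they satisfy $L\cdot R_j>0$, and $L\cdot R_1=1$. Each of $R_1,R_2$ has intersection number $1$ with each of $R_3,R_4,R_5$, and no other two of them meet.

At each stage the Picard lattice has a basis consisting of the nef class $L$ and of curves. Suppose that a class has positive coefficients in this basis and meets the basis curves nonnegatively. Then it is nef, has positive intersection with $L$, and has positive square. Call such a class *good*.

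The curve $R_1$ is given by (2.2). For $j\ge2$ take a class $\alpha$ in the dual lattice with the intersection numbers required of $R_j$ on $\Gamma,R_1,\dots,R_{j-1}$.

- If $j\le4$, these curves form a union of Dynkin diagrams. Inverse Cartan matrices of connected diagrams have positive entries, so some integral class $Z$ with positive coefficients is orthogonal to all these curves.
- If $j=5$, the class $Z=R_1+\dots+R_4$ is orthogonal to all these curves. The coefficients of $L$ and $\Gamma$ in $\alpha$ are positive, because $\alpha\cdot Z=2$ and $\alpha\cdot\Gamma=0$.

In both cases $\alpha+tZ$ is good for $t\gg0$, and we use it to adjoin $R_j$. Let $S_1$ be the resulting surface. It does not depend on $d$ or $k$.

*Step 2: the class $\xi$.* On $S_1$ put
$$U=2L+R_1,\qquad G=3(R_1+R_2)+2(R_3+R_4+R_5),\qquad\mu=L\cdot G.$$
The class $U$ is nef, with $U\cdot R_1=0$, $\ U\cdot L=1$ and $U\cdot\Gamma=2g$. The class
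$$Z=2L+g\Gamma+4R_1+2(R_2+\dots+R_5)$$
is orthogonal to $\Gamma$ and $R_1$, and positive on $R_2,\dots,R_5$. For each $0\le k_0<2g$ and each residue modulo $\mu$, fix a good class $\alpha_0$ in the dual lattice with $\alpha_0\cdot R_1=1$, with $\alpha_0\cdot\Gamma=k_0$, and with $\alpha_0\cdot L$ in that residue class. Such classes are obtained by adding large multiples of $\mu Z$. There are finitely many $\alpha_0$.

Write $k=k_0+2gq$, and choose $\alpha_0$ so that $d-k-q-\alpha_0\cdot L=\mu t$ with $t$ an integer. Since $d-k-q\ge5d/12$, we have $t\ge d/(3\mu)$ for large $d$. Adjoin a curve $R_0$ by means of $\alpha_0+qU$, obtaining a surface $S_2$, and put
$$\xi=R_0+tG.$$
Then $H\cdot\xi=d$ and $\Gamma\cdot\xi=k$. The component of $\xi$ orthogonal to $\operatorname{Pic}S_1$ has square $<-2$. As $M^\perp$ is negative definite in $\operatorname{Pic}S_2$, so does the component orthogonal to $M$.

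*Step 3: chains.* After renumbering $R_3,R_4,R_5$ we may assume that $R_3$ does not contain the point $R_0\cap R_1$. Let $i_1\dots i_{6t}$ be a word made of $2t$ blocks, each equal to $345$ or $354$. Glue copies of
$$R_0,\ R_1,\ R_{i_1},\ R_2,\ R_{i_2},\ R_1,\ R_{i_3},\ \dots,\ R_2,\ R_{i_{6t}}$$
into a chain, at the intersection points of consecutive terms. Consecutive letters of the word differ, so the two gluing points on an inner component are distinct. We obtain $4^t$ distinct stable maps of genus zero and class $\xi$. They are local embeddings, since consecutive curves meet transversally. They are embeddings over a neighbourhood of $\Gamma$, since only $R_0$ meets $\Gamma$.

The normal bundle of each map is the dualizing sheaf of the chain, which has $h^0=0$ and $h^1=1$. So the space of deformations of the map together with $S_2$ is cut out by one equation in the Kuranishi space of $S_2$. It is contained in the smooth hypersurface on which $\xi$ has type $(1,1)$, and hence equals that hypersurface as a set.

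The sublattice $M\oplus\mathbb Z\xi$ is primitive. Therefore all $4^t$ maps deform to a nearby surface $T$ with this Picard lattice, and $(T,\xi)$ is admissible. No node of a chain survives. Indeed, the part beyond such a node would have as its class a nonzero combination of $R_1,\dots,R_5$, and no such class lies in $M\oplus\mathbb Z\xi$.

If $T$ is close enough to $S_2$, the deformed maps are thus distinct immersions of $\mathbb P^1$, and embeddings over a neighbourhood of $\Gamma$. An immersion of $\mathbb P^1$ is the normalization of its image, so the images are distinct. Take $c_1=4^{1/(3\mu)}$. ∎

## 3. The 16 types as determinantal threefolds

Let $(y:z)$ be coordinates on $\mathbb P^1$. If two of the $b_j$ equal $1$, let $P=\mathbb P^n$. Otherwise let $P$ be the total space of $\mathcal O_{\mathbb P^n}(a)$, and regard its fibre coordinate $w$ as a form of degree $a$. Put $r=\dim P-2$. Let $p_3,\dots,p_r$ be the equations of $F$ with $b_j=0$; they are forms on $\mathbb P^n$. Then a general $F$ is given in $P\times\mathbb P^1$ by
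$$p_3=\dots=p_r=0,\qquad A\binom yz=0,\qquad A=\begin{pmatrix}f_0&f_1\\q_0&q_1\end{pmatrix},\tag{3.1}$$
where the $f_i$ and $q_i$ are general forms on $P$ of degrees $a$ and $b$.

For $P=\mathbb P^n$ this is the definition. In the other case $A=A'+wA''$, with $A''$ constant and invertible. Eliminating $w$ identifies (3.1) with the threefold in $\mathbb P^n\times\mathbb P^1$ given by the $p_j$ and by $\det\big(A'\binom yz,A''\binom yz\big)=0$. Every equation of bidegree $(a,2)$ has this form.

On $F$ we can write
$$A=\binom uv\,(z,\,-y),\qquad u\in H^0(\mathcal O_F(a,-1)),\quad v\in H^0(\mathcal O_F(b,-1)).\tag{3.2}$$
If $a<b$, let $D\subset F$ be the divisor $u=0$. It is the blow-up of
$$\Sigma=\{f_0=f_1=p_3=\dots=p_r=0\}\subset\mathbb P^n$$
at the points $q_0=q_1=0$. For general $F$ both surfaces are smooth, and $-K_\Sigma=(b-a)H$, where $H$ is the hyperplane class.

**Proposition 3.1.** *Let $F$ be general, and let $C\subset F$ be an irreducible curve of bidegree $(d,e)$.*

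*(i) If $d=0$, then $e=1$. Such curves exist and are isolated.*

*(ii) If $d>0$ and $e>ad$, then $a<b$ and $C\subset D$. If moreover $C$ is smooth, rational and isolated, then $e=ad+1$ and $C$ is a $(-1)$-curve on $D$.*

*Proof.* A curve with $d=0$ is of the form $\{x\}\times\mathbb P^1$ with $A(x)=0$. The entries of $A$ and the $p_j$ meet transversally in a nonempty finite set. So these lines exist, and they form the zero scheme of $(u,v)$. Their normal bundle is the restriction of $\mathcal O(a,-1)\oplus\mathcal O(b,-1)$, which is $\mathcal O(-1)^2$.

If $e>ad$, then $u$ vanishes on $C$. If $a=b$, so does $v$, and then $d=0$. So in (ii) we have $a<b$ and $C\subset D$. For a smooth rational $C$, the subbundle $\mathcal N_{C/D}$ of $\mathcal N_{C/F}$ has degree $e-ad-2$. When $C$ is isolated this is at most $-1$. ∎

Replacing $A$ by its transpose in (3.1) defines the flop $F^+$; compare [4] and [5]. For $F^+$, the point $(y:z)$ lies in the bundle of lines in $\mathcal O\oplus\mathcal O(a-b)$ over $P$. Away from the locus $A=0$, both $F$ and $F^+$ project isomorphically to $\{\det A=p_3=\dots=p_r=0\}$. If $a=b$, then $F^+$ is a general threefold of the same type as $F$.

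**Remark 3.2.** Let $C\subset F^+$ be a curve of degree $d$ which avoids $A=0$, and suppose that $z$ is a section of a line bundle of degree $ad-\kappa$ on $C$. Factor $A^t$ on $C$ as in (3.2). Then $u,v$ have degree $\kappa$ and no common zero, and $(v,-u)$ spans the kernel of $A$. So the corresponding curve on $F$ has bidegree $(d,\kappa)$.

**Remark 3.3.** Suppose that special equations for $F$ or $F^+$ define a scheme which is a smooth threefold along the image of an immersion $\varphi$ of $\mathbb P^1$, and that $\varphi$ has normal bundle $\mathcal O(-1)^2$. Since $H^1$ of this bundle vanishes, $\varphi$ deforms holomorphically with the equations. Hence any finite set of isolated smooth rational curves on such a scheme deforms to a general member of the family. Compare [7, Theorem 3.4].

## 4. From K3 surfaces to isolated rational curves

Fix one of the 16 types, and let $g$ be the genus of its fibres.

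**Theorem 4.1.** *Let $(T,\xi)$ be admissible of degrees $(d,k)$, with $0\le k<d$. Let $\mathcal C$ be a finite set of immersed rational curves of class $\xi$, each smooth where it meets $\Gamma$. Let $0\le i<a$ and $\kappa=id+k$. Then*

*(1) $N(d,\kappa)\ge|\mathcal C|$, provided that $\kappa>0$;*

*(2) $N(d,ad-\kappa)\ge|\mathcal C|$, provided that $\kappa>0$ or $a<b$.*

*If the curves in $\mathcal C$ are smooth, both inequalities hold without the provisos.*

*Proof.* For (1) we construct curves on $F^+$ and put $\delta=0$. For (2) we construct curves on $F$ and put $\delta=b-a$.

*The special threefold.* Embed $T\subset\mathbb P^g\subset\mathbb P^n\subset P$, and make the following choices.

- Equations $p_1,\dots,p_r$ of $T$ in $P$, with $\deg p_1=a$, $\ \deg p_2=b$, and the other degrees as in (3.1). If $P\ne\mathbb P^n$, we take $p_2=w$ and the others free of $w$.
- Forms $h$ and $m$ on $\mathbb P^n$, of degrees $i$ and $\delta$. We put $\sigma=\gamma h$ on $T$.
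- Sections $s_0\in H^0(L+(a-1-i)H)$ and $s_1\in H^0(L+(b-\delta-1-i)H)$. Both bundles are globally generated.
- Forms $f_0,f_1$ which restrict to $\sigma s_0,\sigma s_1$ on $T$.

These choices form an irreducible variety $\Pi$. Let $Y$ be defined by
$$yf_0+zf_1=0,\qquad ymp_1+zp_2=0,\qquad p_3=\dots=p_r=0.\tag{4.1}$$
This is a special member of the family of $F^+$ in case (1), and of $F$ in case (2). We view (4.1) as a section $\Phi$ of a bundle $\mathcal E$ of rank $r$, and we deform it to $\Phi+\epsilon\Psi$ within the family. The possible $\Psi$ generate $\mathcal E$.

Every condition below holds on a dense open set of choices, so we may treat the curves one at a time. Fix $C\in\mathcal C$, with normalization $\varphi\colon\mathbb P^1\to C$. Let $\Pi^\circ\subset\Pi$ be the open set where $\sigma|_C\neq0$ and $s_0,s_1$ have no common zero on $C$. For such a choice,
$$(y,z)=(s_1,-s_0)$$
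lifts a neighbourhood of $C$ in $T$ to a surface $\hat T\subset Y$, and we regard $C$ as a curve on $\hat T$. The degrees of $\sigma$ and $z$ on $C$ are $\kappa$ and $ad-\kappa>0$.

Let $\mathcal N$ be the normal bundle of $\hat T$ in the ambient $\mathbb P^1$-bundle. It has rank $r+1$. Let $J\colon\mathcal N\to\mathcal E$ be the differential of $\Phi$. Extend $\sigma,s_0,s_1$ locally to $P$, and put $\theta=ys_0+zs_1$. Then $\theta,p_1,\dots,p_r$ are local equations of $\hat T$, and
$$yf_0+zf_1=\sigma\theta+\sum_j\rho_jp_j$$
for some functions $\rho_j$. In the basis dual to these equations, the maximal minors of $J$ form the vector
$$\nu_0=(\rho,\ -\sigma z,\ \sigma ym,\ 0,\dots,0),\qquad\rho=z\rho_1-ym\rho_2.\tag{4.2}$$
By adjunction $\det\mathcal N\cong\det\mathcal E$ on $\hat T$, so $\nu_0$ is a section of $\ker J\subset\mathcal N$. Its image in $\mathcal N_{T/P}$ is the global section
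$$\nu=f_0\partial_1+mf_1\partial_2,$$
where the $\partial_j$ are dual to the $p_j$.

*Step 1: $Y$ is a smooth threefold along $C$.* For a general choice, $z$ and $\sigma m$ have no common zero on $C$. Then $\nu_0$ can vanish on $C$ only where $\sigma=\rho=0$. Let $\lambda$ be a constant and $\mu$ a form of degree $b-a-\delta$. Replacing $(f_0,f_1)$ by $(f_0+\lambda p_1,\,f_1+\mu p_1)$ has the effect
$$\rho\ \longmapsto\ \rho+z(\lambda y+\mu z).\tag{4.3}$$
So for a general choice $\rho\ne0$ at the zeros of $\sigma$ on $C$. Then $J$ is surjective along $C$, and $\nu_0$ trivializes $\mathcal N_{\hat T/Y}$ there.

*Step 2: the normal bundle is $\mathcal O(-1)^2$.* We claim that the function $\eta(\nu)\cdot\xi$ on $\Pi$ is not identically zero. Take $s_1=0$, so that $\nu=\gamma hs_0\partial_1$. Substitutions $p_j\mapsto p_j+\mu_jp_1$ in the other equations on $\mathbb P^n$ change $\partial_1$ into $\partial_1-\sum\mu_j\partial_j$. These sections span $H^0(\mathcal N_{T/\mathbb P^n}(-a))$, so the claim follows from Lemma 2.4.

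By (2.3), for a general choice $\varphi^*\nu_0$ does not lift in the sequence
$$0\to\mathcal O(-2)\to\mathcal N_{\varphi/Y}\to\mathcal O\cdot\varphi^*\nu_0\to0 .$$
Hence $\mathcal N_{\varphi/Y}\cong\mathcal O(-1)^2$, and $\varphi$ deforms to immersions $\varphi_\epsilon$ into $\{\Phi+\epsilon\Psi=0\}$.

If $C$ is smooth, the $\varphi_\epsilon$ are embeddings. Steps 3 and 4 prove that they are embeddings for small $\epsilon\neq0$ when $C$ is singular. In that case the provisos give $\delta>0$ or $\kappa>0$.

*Step 3: for some choice in $\Pi^\circ$, the section $\nu_0$ has exactly one zero $c$ on $C$, which is a simple zero at a smooth point of $C$.*

Suppose first that $\delta>0$. A general $s_0$ has a simple zero $c$ at a smooth point of $C$, with $\sigma(c)\ne0$. Choose $m$ to vanish at $c$ and at no other zero of $s_0$ on $C$. Make $\rho$ nonzero at the zeros of $\sigma$, as in Step 1. By (4.2) this choice works.

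Now suppose that $\delta=0$ and $\kappa>0$, and start from a general choice. The zeros of $\sigma$ on $C$ are then smooth points of $C$ at which $z\ne0$ and $\rho\neq0$. It suffices to make $\rho$ vanish at exactly one of them, $c$, in such a way that $\rho|_C$ or $\sigma|_C$ has a simple zero at $c$. There are three cases.

(a) *$a<b$.* The form $\mu$ in (4.3) has positive degree. Take it general among those for which the new $\rho$ vanishes at $c$.

(b) *$a=b=1$.* At $c$ we have $f_0=f_1=0$, and the linear form $y(c)f_0+z(c)f_1$ has differential $\sum\rho_j(c)\,dp_j$. This form does not vanish on $T$, so it is not a combination of the linear forms $p_1,p_2$. Hence $\rho_j(c)\ne0$ for some $j\ge3$. The substitution $p_j\mapsto p_j+\mu p_1$ changes $\rho$ into $\rho-z\rho_j\mu$, and here $\mu$ has positive degree. Choose $\mu$ as in (a).

(c) *$a=b\ge2$.* Put $\tau=y/z$. By (4.3) we can add any $\lambda\tau+\mu$ with constant $\lambda,\mu$ to $\rho/z^2$. This suffices if $\tau$ separates $c$ from the other zeros of $\sigma$, and if $\tau-\tau(c)$ or $\sigma$ has a simple zero at $c$ on $C$. If $i<a-1$, then $L+(a-1-i)H$ is very ample, and a general pencil $(s_0,s_1)$ has these properties. If $i=a-1$, then $h$ has positive degree and $\tau$ is nonconstant on $C$. In that case take $c$ general on $C$, and take $h$ general among the forms vanishing at $c$.

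*Step 4: the branches separate.* Let $x\ne x'$ be points of $\mathbb P^1$ with $\varphi(x)=\varphi(x')$. There are finitely many such pairs. Let $C'$ be the nodal curve of arithmetic genus one obtained by identifying $x$ with $x'$. The map $\varphi$ factors through $C'$. For a choice in $\Pi^\circ$ and a section $\Psi$, put
$$K=\{(\zeta,t)\in H^0(C',\mathcal N)\oplus\mathbb C\ :\ J\zeta+t\Psi=0\}.$$

Take the choice of Step 3, and take $\Psi$ with $\Psi(c)\notin\operatorname{im}J(c)$. Then every element of $K$ has $t=0$. The kernel of $J$ on $C'$ is $\mathcal O_{C'}(c)$, which has $h^0=1$. So $\dim K=1$. By semicontinuity, $K=\mathbb C\cdot(\nu_0,0)$ for a general choice and a general $\Psi$.

For such general data, let $\zeta\in H^0(\mathbb P^1,\varphi^*\mathcal N)$ be the normal component of $d\varphi_\epsilon/d\epsilon$ at $\epsilon=0$. It satisfies $J\zeta+\Psi=0$. Therefore it does not descend to $C'$, which means that
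$$\zeta(x)\ne\zeta(x').$$

Suppose that $\varphi_\epsilon(x_\epsilon)=\varphi_\epsilon(x'_\epsilon)$ with $x_\epsilon\ne x'_\epsilon$, along a sequence of nonzero $\epsilon\to0$. Pass to a subsequence with limits $x,x'$. These are distinct, because $\varphi$ is an immersion. Local equations of $\hat T$ pull back under $\varphi_\epsilon$ to $\epsilon\zeta+O(\epsilon^2)$. So $\zeta(x)=\zeta(x')$, a contradiction. Thus $\varphi_\epsilon$ is an embedding for small $\epsilon\ne0$.

*Step 5: the deformed curves avoid $A=0$.* The matrix in (4.1) vanishes on $C$ only at the zeros of $\sigma$. For a general choice $m\ne0$ at these points. Near such a point, $s_1f_0-s_0f_1$ lies in the ideal $(mp_1,p_2,\dots,p_r)$. This is a linear relation among the four matrix entries and $p_3,\dots,p_r$, with holomorphic coefficients that do not all vanish at the point. The perturbing forms in a general $\Psi$ violate this relation at the point, and hence near it. So for $\epsilon\ne0$ the perturbed forms have no common zero in a fixed neighbourhood of the point.

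We have obtained $|\mathcal C|$ distinct isolated smooth rational curves which avoid $A=0$. They have degree $d$, and $z$ has degree $ad-\kappa$ on them. By Remark 3.3 the same holds on a general member of the family. This is (2), and by Remark 3.2 it gives (1). ∎

## 5. The extreme bidegrees and the number of curves

**Proposition 5.1.** *If $a<b$, then $N(d,ad+1)>0$ for every $d\ge1$.*

*Proof.* The surface $\Sigma$ is a plane, a quadric, a cubic or a quartic del Pezzo surface. Let $\psi_0,\psi_1$ be general forms of degree $b-a$. They span an anticanonical pencil on $\Sigma$. All its members are integral, since the other anticanonical curves form a locus of codimension at least two. Blowing up the base points gives a rational elliptic surface $R$ with integral fibres of class $f=-K_R$.

Any class $E$ with $E^2=-1$ and $E\cdot f=1$ is that of a $(-1)$-curve. Indeed, it is effective by Riemann–Roch, so it is a section plus $j$ fibres, and $E^2=-1$ forces $j=0$.

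We now find such a class of degree $d$. Let $\ell,E_1,\dots,E_9$ be a standard basis of $\operatorname{Pic}R$, and put $E_*=E_1+E_2+E_3+E_4$. With a suitable numbering, $H$ is as in the table. The last column lists such classes $E$ of degrees $0,1,\dots,H\cdot f-1$.

| $\Sigma$ | $H$ | $H\cdot f$ | classes $E$ |
|---|---|---|---|
| plane | $\ell$ | 3 | $E_9,\ \ \ell-E_5-E_6,\ \ 2\ell-E_*-E_9$ |
| cubic | $3\ell-E_*-E_5-E_6$ | 3 | $E_9,\ \ \ell-E_5-E_6,\ \ 2\ell-E_*-E_9$ |
| quadric | $2\ell-E_7-E_8$ | 4 | $E_9,\ \ E_7,\ \ \ell-E_5-E_6,\ \ 2\ell-E_*-E_7$ |
| quartic | $3\ell-E_*-E_7$ | 4 | $E_9,\ \ E_7,\ \ \ell-E_7-E_9,\ \ \ell-E_5-E_6$ |

Choose $E$ so that $d=H\cdot E+j\,H\cdot f$ with $j\ge0$. We can write $j=x_1^2+x_2^2+x_3^2+2x_4^2$. This follows from the three squares theorem, on taking $x_4=2^s$ if $j=4^s(8t+7)$ and $x_4=0$ otherwise. The class
$$V=x_1(E_1-E_2)+x_2(E_3-E_4)+x_3(E_5-E_6)+x_4(E_1+E_2-E_3-E_4)$$
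is orthogonal to $H$, $f$ and $E$, and $V^2=-2j$. So $E+V+jf$ is the class of a $(-1)$-curve $C$ of degree $d$.

In (3.1) take $(q_0,q_1)=(\psi_0,\psi_1)Q$, where $Q$ is a general $2\times2$ matrix of forms of degree $a$. The matrix $Q$ is invertible at the base points of the pencil, and $q_0,q_1$ have no other common zero on the image of $C$ in $\Sigma$. Hence $D=\{u=0\}$ coincides with $R$ near $C$.

Since $D$ is locally cut out in $F$ by one equation, $F$ is a smooth threefold along $C$. The bundle $\mathcal N_{C/F}$ has degree $-2$ and has the subbundle $\mathcal N_{C/D}=\mathcal O(-1)$. So $C$ is isolated, and $ad-e=D\cdot C=-1$. Now apply Remark 3.3. ∎

*Proof of Theorem 1.2 and Corollary 1.4.* Necessity, and existence for $(0,1)$, are given by Proposition 3.1. Let $d\ge1$. Proposition 2.5 and Theorem 4.1 give $N(d,\kappa)>0$ and $N(d,ad-\kappa)>0$ for all $0\le\kappa<ad$. The remaining bidegree is given by Proposition 5.1. The corollary follows from the theorem and Proposition 3.1. ∎

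*Proof of Theorem 1.3 (i).* Write $e=id+k$ with $0\le k<d$. If $e<ad$ and $k\le d/2$, apply Proposition 2.6 and Theorem 4.1 (1). Otherwise $ad-e=i'd+k'$ with $0\le i'<a$ and $0\le k'\le d/2$, and either $ad-e>0$ or $a<b$. Then apply Proposition 2.6 and Theorem 4.1 (2). This proves the lower bound.

A parametrized rational curve of bidegree $(d,e)$ in $\mathbb P^n\times\mathbb P^1$ has $s=(n+1)(d+1)+2(e+1)$ coefficients. It lies on $F$ when they satisfy certain equations of degree at most $6$. Distinct isolated curves give distinct irreducible components of the solution set. By Bézout's inequality there are at most $6^s$ components, and $s=O(d)$. ∎

*Proof of Theorem 1.3 (ii).* Fix a very general $F$.

Suppose that $a<b$ and $e=ad+1$. The curves are $(-1)$-curves on $D$, so each is determined by its class. By the Hodge index theorem these classes lie in a ball of radius $O(d)$ in $\operatorname{Pic}D$. This gives a polynomial bound.

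Suppose that $a=b$ and $e=ad$. The sections $u,v$ have degree zero on the curve and are not both zero. So the curve avoids $A=0$, and it corresponds to an isolated curve of bidegree $(d,0)$ on $F^+$. Thus $N(d,ad)\le N(d,0)$.

It remains to treat $e=0$. Consider the condition on the equations that a given point of $\mathbb P^n\times\mathbb P^1$ be a singular point of a fibre. It defines an irreducible locus of codimension $n+1$, whose general member has an ordinary double point there. So the fibres of $F$ have at worst ordinary double points. After local base changes the family has a simultaneous resolution [2].

We may therefore work with finitely many families of K3 surfaces, each defined on a neighbourhood of a closed disc, with $H^2$ trivialized and with $2$-forms $\omega_t$ varying holomorphically. A smooth rational curve of degree $d$ in the fibre over $t$ is determined by $t$ and by its class $\xi$, and
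$$\xi^2=-2,\qquad\xi\cdot H=d,\qquad\xi\cdot\omega_t=0.$$
By the Hodge index theorem and the compactness of the disc, $\xi$ lies in a ball of radius $O(d)$. So there are $O(d^{22})$ possible classes. This already bounds the number of curves in the finitely many singular fibres.

For an isolated curve in a smooth fibre, the function $t\mapsto\xi\cdot\omega_t$ is not identically zero, since otherwise the curve would deform to the nearby fibres. These functions lie in one finite-dimensional space of holomorphic functions. By Hurwitz's theorem and the compactness of the unit sphere of that space, the number of their zeros in the disc is uniformly bounded. Hence $N(d,0)=O(d^{22})$. ∎
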